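\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\KK{\mathbb{K}}
\def\fP{\mathfrak{P}}
\def\fp{\mathfrak{p}}
\def\fm{\mathfrak{m}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\ord{\mathrm{ord}}
\def\trdeg{\mathrm{trdeg}}

\begin{document}

\title{Optimal Bounds for the Index and the Order of Implicit Systems of Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D'Alfonso, Jeronimo, Massaccesi and Solern\'o bounded the sum of the differentiation index and the order of a quasi-regular system of differential algebraic equations satisfying a constant rank hypothesis. We give the exact maximum of this sum for every order matrix. We then remove the rank hypothesis, and treat all generically reduced components of systems with any number of equations.

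In this generality the number of prolongations needed to find all constraints can be twice the index of the linearized system, but never more. We determine the exact maximum of its sum with the order for every weak order matrix. For square quasi-regular systems it is twice the weak Jacobi number plus the largest entry of Jacobi's minimal canon. Without reducedness there is no bound in terms of the order matrix.
\end{abstract}

\section{Introduction}

Let $K$ be an ordinary differential field of characteristic zero. We study differential algebraic equation (DAE) systems
\[
(\Sigma):=\left\{
\begin{array}{ccl}
f_1(X_1,\ldots,X_1^{(\epsilon_{11})},\ldots,X_n,\ldots,X_n^{(\epsilon_{1n})})&=&0\\
&\vdots&\\
f_r(X_1,\ldots,X_1^{(\epsilon_{r1})},\ldots,X_n,\ldots,X_n^{(\epsilon_{rn})})&=&0
\end{array}\right.
\]
given by differential polynomials $F=f_1,\dots,f_r$ over $K$. The \emph{order matrix} $\cE=(\epsilon_{ij})$ records the order of $f_i$ in $X_j$, with $\epsilon_{ij}=-\infty$ when $X_j$ is absent from $f_i$. Replacing each $-\infty$ by $0$ gives the \emph{weak order matrix} $\cE_0$. We put $e:=\max\epsilon_{ij}$ and assume $e\ge1$.

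Fix a minimal prime $\fP$ of the differential ideal $[F]$. Its \emph{order} $\ord(\fP)$ counts the free initial conditions. Its \emph{differentiation index} counts the prolongations of $(\Sigma)$ needed to find, locally at $\fP$, all constraints of order less than $e$. The count can be made for the system linearized at $\fP$, which gives a number $\sigma$, or for the system itself, which gives a number $\nu\ge\sigma$ (Definition \ref{def:indices}).

D'Alfonso, Jeronimo, Massaccesi and Solern\'o \cite{DJMS}, building on \cite{DJS}, consider systems that are quasi-regular at $\fP$. They also impose a \emph{rank hypothesis}: certain Jacobian matrices must have the same rank modulo the prolongation ideals as modulo $\fP$. Under these assumptions they prove that $\nu=\sigma$ and that
\begin{equation}\label{old}
\sigma+\ord(\fP)\le J_r(\cE_0)+e-\min\cE_0
\end{equation}
(\cite[Theorems 10 and 15]{DJMS}). Here $J_h$ denotes the largest sum of $h$ entries lying in distinct rows and columns. The rank hypothesis is used again in \cite[Section 2.4]{DJOSS} to identify the two indices. Some hypothesis is needed: for $X-\dot X^2=0$ and $\fP=[X]$ the right side of (\ref{old}) is $1$, whereas $\nu=2$.

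We assume only that $[F]$ is reduced at $\fP$. This covers the quasi-regular case and all components of radical ideals, and it puts no restriction on $r$. If $\fP$ has differential dimension $n-c$, we prove (Theorems \ref{thm:twice} and \ref{thm:main}) that $\nu\le2\sigma$ and
\begin{align}
\sigma+\ord(\fP)&\le e+J_{c-1}(\cE),\label{b1}\\
\nu+2\,\ord(\fP)&\le e+J_{c-1}(\cE)+J_c(\cE),\label{b2}\\
\nu+\ord(\fP)&\le M_c(\cE_0):=\max_{\cA}\,\{2J_c(\cA)+\Lambda(\cA)\}.\label{b3}
\end{align}
In (\ref{b3}), $\cA$ runs over the $c\times c$ submatrices of $\cE_0$, and $\Lambda(\cA)$ is the largest entry of Jacobi's minimal canon of $\cA$ (Definition \ref{def:jacobi}).

These bounds are optimal matrix by matrix. For quasi-regular systems $c=r$, and (\ref{b1}) implies (\ref{old}). For every order matrix of a quasi-regular system, (\ref{b1}) and (\ref{b2}) are equalities for some system satisfying all the assumptions of \cite{DJMS} (Theorem \ref{thm:linear}). For every weak order matrix and every possible $c$, (\ref{b3}) is an equality for some nonlinear system (Theorem \ref{thm:extremal}). We give no formula for the maximum of $\nu+\ord(\fP)$ when the entries $-\infty$ are also prescribed, but we show that computing it is NP-hard. We also show that reducedness cannot be dropped.

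Several special cases and ingredients are known. Jacobi's bound for the order alone was proved by Ritt \cite{Ritt} for linear systems, in \cite{KMP} for quasi-regular ones (see also \cite{OS,DJMS,Ollivier}), and by Dupuy and Zureick-Brown \cite{DZB} for generically reduced components of finite order; see \cite{Li} for a recent account. For linear systems with constant coefficients, the index is classically expressed through degrees of minors, and these are estimated by matchings \cite{DG,Murota}. This gives (\ref{b1}) for such systems when $c=r$, and it is the source of Theorem \ref{thm:linear}. Noncommutative tools for time-varying linear systems are developed in \cite{FLR,Oki}. For nonlinear square systems whose order equals the Jacobi number $J=J_n(\cE)$, Jacobi's shortest reduction reaches a normal form with $\Lambda(\cE)$ differentiations \cite{Ollivier,Pryce}. Our main contribution concerns nonlinear systems with no such nondegeneracy or rank condition. For them the role of $\Lambda$ is taken over by $\Lambda+2(J-\ord(\fP))$. The factor $2$ comes from an observation going back to Hurwitz \cite{Hurwitz} (see also \cite{DL}): a high derivative of a differential polynomial is linear in roughly the upper half of its variables.

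Section \ref{sec:prelim} fixes the notation. Section \ref{sec:indices} defines and compares the two indices. The upper bounds are proved in Section \ref{sec:jacobi}, and their optimality in Section \ref{sec:optimal}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notations}

Let $K\{X\}$ be the ring of differential polynomials in $X=X_1,\dots,X_n$. We write $X^{[i]}$ and $F^{[i]}$ for the derivatives of order at most $i$ of $X$ and of $F$. Let $\fP\supset[F]$ be a prime differential ideal, and put
\[
R:=K\{X\}_\fP,\qquad \fm:=\fP R,\qquad \KK:=R/\fm .
\]
For a finite set $Z$ of variables $X_j^{(l)}$ let $\fP_Z:=\fP\cap K[Z]$, and let $\fp_i:=\fP\cap K[X^{[i]}]$. The \emph{codimension} $c$ and the \emph{order} $\omega=\ord(\fP)$ are defined by the Hilbert--Kolchin polynomial \cite[Ch.~II, Section 12]{Kolchin}:
\begin{equation}\label{kolchin}
\trdeg_K\mathrm{Frac}(K[X^{[i]}]/\fp_i)=(n-c)(i+1)+\omega\qquad(i\gg0).
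\end{equation}
Since $\fP\neq0$, we have $c\ge1$.

\subsection{Reduced systems}

The \emph{prolongation ideals} are $\Delta_0:=0$ and $\Delta_N:=(F^{[N-1]})R$ for $N\ge1$. Their union is $\Delta:=[F]R$.

\begin{definition}
The system $(\Sigma)$ is \emph{reduced at $\fP$} if $\Delta=\fm$.
\end{definition}

Equivalently, $\fP$ is a minimal prime of $[F]$ and $R/\Delta$ has no nonzero nilpotents. The system is \emph{quasi-regular at $\fP$} if the Jacobian matrix of $F^{[i]}$ has full row rank over $\KK$ for every $i$. As in \cite{DJMS}, we use this term only when $\fP$ is a minimal prime of $[F]$. A system that is quasi-regular at $\fP$ is reduced at $\fP$ and has $c=r$ \cite[Proposition 3]{DJMS}.

\subsection{Differentials}

Let $\Omega:=\KK\otimes_R\Omega_{R/K}$, the $\KK$-vector space with basis $\{dX_j^{(l)}\}$. Angle brackets denote $\KK$-spans. Put $\cN:=\langle d\fP\rangle$ and $\Omega_Z:=\langle dZ\rangle$. The rule
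\[
\partial(a\,dX_j^{(l)})=\dot a\,dX_j^{(l)}+a\,dX_j^{(l+1)}
\]
makes $\Omega$ a free module of rank $n$ over the Ore domain $\KK[\partial]$. We have $\partial(dg)=d\dot g$, so $\cN$ is a submodule.

\begin{lemma}\label{lem:diff}
\begin{enumerate}
\item[(i)] The map $d$ induces an isomorphism $\fm/\fm^2\to\cN$, and $\dim\Omega/\cN=\trdeg_K\KK$.
\item[(ii)] $\cN\cap\Omega_Z=\langle d\fP_Z\rangle$, and $\fP_ZR$ is generated by elements whose differentials form a basis of this space.
\end{enumerate}
\end{lemma}

\begin{proof}
All field extensions here are separable, so the two fundamental exact sequences of differentials are exact on the left \cite[Theorems 25.1, 25.2 and 26.9]{Matsumura}. One of them reads $0\to\fm/\fm^2\to\Omega\to\Omega_{\KK/K}\to0$, which gives (i).

Let $K_Z$ be the residue field of the Noetherian local ring $K[Z]_{\fP_Z}$. The same sequence for this ring shows that minimal generators of its maximal ideal have independent differentials, and that $\Omega_Z/\langle d\fP_Z\rangle=\KK\otimes_{K_Z}\Omega_{K_Z/K}$. By the other sequence this space injects into $\Omega_{\KK/K}=\Omega/\cN$, which gives (ii).
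\end{proof}

\section{Two differentiation indices}\label{sec:indices}

In this section we assume only that
\begin{equation}\label{span}
\cN=\langle df_i^{(l)}:1\le i\le r,\ l\ge0\rangle .
\end{equation}
This holds if $(\Sigma)$ is reduced at $\fP$, and Theorem \ref{thm:twice} will give the converse.

\subsection{Definitions}

\begin{definition}\label{def:indices}
The \emph{linearized index} $\sigma$ and the \emph{constraint index} $\nu$ of $(\Sigma)$ at $\fP$ are
\[
\sigma:=\min\{N\in\N_0:\fp_{e-1}\subset\Delta_N+\fm^2\},\qquad
\nu:=\min\{N\in\N_0:\fp_{e-1}\subset\Delta_N\}.
\]
\end{definition}

By Lemma \ref{lem:diff}, $\sigma$ is the least $N$ with $\cN\cap\Omega_{X^{[e-1]}}\subset\langle dF^{[N-1]}\rangle$.

Suppose that $(\Sigma)$ is quasi-regular at $\fP$. Let $\mathfrak J_k$ be the Jacobian matrix of $F^{[k-1]}$ with respect to $X^{(e)},\dots,X^{(e+k-1)}$. Then
\[
\mu_k:=kr-\mathrm{rank}_\KK\,\mathfrak J_k=\dim\big(\langle dF^{[k-1]}\rangle\cap\Omega_{X^{[e-1]}}\big).
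\]
Thus $\sigma$ is the point at which $(\mu_k)$ becomes constant, that is, the $\fP$-differentiation index of \cite[Definition 9]{DJMS}. The number $\nu$ is the one described in \cite[Remark 11]{DJMS}, and it is the local form of \cite[Definition 2]{DJOSS}.

\subsection{The linearized system}

A \emph{cover} is a pair $p\in\N_0^r$, $q\in\mathbb Z^n$ with $\ord_{X_j}f_i\le p_i+q_j$ for all $i,j$. Given a cover, set
\[
Z_k:=\{X_j^{(l)}:0\le l<k+q_j\},\quad \Omega_k:=\Omega_{Z_k},\quad
\cL_k:=\langle df_i^{(l)}:0\le l<k-p_i\rangle .
\]
Then $\cL_k\subset\Omega_k$, $\partial\Omega_k\subset\Omega_{k+1}$, $\partial\cL_k\subset\cL_{k+1}$ and $\bigcup_k\cL_k=\cN$. We attach two integers to the cover:
\[
b:=\max_{i,j}\{p_i,-q_j\},\qquad
\tau:=\min\{h\in\N_0:\cN\cap\Omega_b\subset\cL_{b+h}\}.
\]
For a subspace $H\subset\cN\cap\Omega_b$ let $H^+:=H+\langle\partial H\rangle+\cL_{b+1}\subset\cN\cap\Omega_{b+1}$. The chain
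\begin{equation}\label{chain}
H_0:=\cL_b,\qquad H_{h+1}:=H_h^+\cap\Omega_b
\end{equation}
is a weighted form of the usual completion procedure. By induction, $H_h\subset\cL_{b+h}$.

\begin{lemma}\label{lem:completion}
\begin{enumerate}
\item[(i)] The chain (\ref{chain}) increases strictly until it reaches $\cN\cap\Omega_b$.
\item[(ii)] $\cN\cap\Omega_k\subset\cL_{k+\tau}$ for every $k\ge b$.
\item[(iii)] If $\dim\Omega/\cN$ is finite, then $\Omega=\Omega_b+\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H\subset\cN\cap\Omega_b$ satisfy $H^+\cap\Omega_b=H$, and let $v_1,\dots,v_s$ be a basis of a complement of $H$ in $H^+$. These vectors are independent modulo $\Omega_b$. For $k\ge b$ the space $\Omega_{k+1}/\Omega_k$ has dimension $n$, and $\partial$ induces a $\KK$-linear isomorphism from it onto $\Omega_{k+2}/\Omega_{k+1}$. Hence $\partial^lv_1,\dots,\partial^lv_s$ lie in $\Omega_{b+l+1}$ and are independent modulo $\Omega_{b+l}$.

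The subspace $H+\langle\partial^lv_a:l\ge0,\ 1\le a\le s\rangle$ of $\cN$ is stable under $\partial$. It contains $\cL_{b+1}$, hence every $df_i$, so it equals $\cN$. By the independence just noted,
\begin{equation}\label{structure}
\cN\cap\Omega_k=H\oplus\langle\partial^lv_a:0\le l<k-b,\ 1\le a\le s\rangle\qquad(k\ge b).
\end{equation}
For $k=b$ this says that $H=\cN\cap\Omega_b$, which proves (i).

Now take $H=\cN\cap\Omega_b$, which does satisfy $H^+\cap\Omega_b=H$. Then $H\subset\cL_{b+\tau}$ and $v_a\in\cL_{b+\tau+1}$, so (\ref{structure}) gives (ii). It also shows that $\dim\Omega_k/(\cN\cap\Omega_k)$ grows by $n-s$ at each step. If $\dim\Omega/\cN$ is finite, then $s=n$, and (iii) follows.
\end{proof}

\begin{lemma}\label{lem:count}
Suppose that $c=n$. Then $\cE$ has $n$ finite entries in distinct rows and columns, and every cover satisfies $\tau\le\sum_ip_i+\sum_jq_j-\omega$.
\end{lemma}

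\begin{proof}
Here $\dim\Omega/\cN=\omega$ is finite, so $\cN$ has rank $n$ over $\KK[\partial]$. Choose a set $I$ of $n$ indices such that the $df_i$, $i\in I$, are independent over $\KK[\partial]$. Any $h$ of them involve at least $h$ of the unknowns, so Hall's marriage theorem gives the first assertion.

Moreover $\dim\cL_b\ge\sum_{i\in I}(b-p_i)\ge nb-\sum_ip_i$. By Lemma \ref{lem:completion}(iii), $\dim(\cN\cap\Omega_b)=nb+\sum_jq_j-\omega$. So the chain (\ref{chain}) reaches $\cN\cap\Omega_b$ in at most $\sum p_i+\sum q_j-\omega$ steps. Since $H_h\subset\cL_{b+h}$, this number bounds $\tau$.
\end{proof}

\subsection{Manifold of constraints}

We now pass from differentials to ideals. The next lemma takes the place of the rank hypothesis.

\begin{lemma}\label{lem:nakayama}
Let $Z$ be a finite set of variables, and let $g_1,\dots,g_s\in\fP$ have total degree at most one in the variables outside $Z$. If $\cN\cap\Omega_Z\subset\langle dg_1,\dots,dg_s\rangle$, then $\fP_Z\subset(g_1,\dots,g_s)R$.
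\end{lemma}

\begin{proof}
Let $I:=\fP_ZR+(g_1,\dots,g_s)R$. Modulo $\fP_Z$, each $g_a$ becomes a polynomial $\bar g_a$ of degree at most one, in the variables outside $Z$, over the residue field $K_Z$ of $\fP_Z$. Renumber so that $\bar g_1,\dots,\bar g_u$ is a basis of their $K_Z$-span. The $\bar g_a$ have a common zero with coordinates in $\KK$, so this span contains no nonzero constant. Therefore the linear parts of $\bar g_1,\dots,\bar g_u$ are independent. This means that $dg_1,\dots,dg_u$ are independent modulo $\Omega_Z$.

The elements $g_1,\dots,g_u$, together with the generators of $\fP_ZR$ given by Lemma \ref{lem:diff}(ii), thus generate $I$ and have independent differentials. Consequently $d$ is injective on $I/\fm I$. By hypothesis its image is spanned by the $dg_a$, so $I=(g_1,\dots,g_s)R+\fm I$. As $I$ is finitely generated, Nakayama's lemma gives $I=(g_1,\dots,g_s)R$.
\end{proof}

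\begin{proposition}\label{prop:lift}
For every cover:
\begin{enumerate}
\item[(i)] $\fP_{Z_k}\subset\Delta_{k+\tau}+\fm^2$ for all $k\ge b$;
\item[(ii)] $\fP_{Z_k}\subset\Delta_{k+\tau}$ for all $k\ge b+\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k\ge b$ and $G:=\{f_i^{(l)}:0\le l<k+\tau-p_i\}\subset\Delta_{k+\tau}$. Lemma \ref{lem:completion}(ii) says that $\cN\cap\Omega_k\subset\langle dG\rangle$. With Lemma \ref{lem:diff} this gives (i).

Suppose that $k\ge b+\tau$. Fix $i$, and give $X_j^{(m)}$ the weight $\max\{0,m-p_i-q_j\}$. All monomials of $f_i$ have weight $0$, and differentiation raises weights by at most one. So the monomials of $f_i^{(l)}\in G$ have weight at most
\[
l<k+\tau-p_i\le2(k-p_i).
\]
Every variable outside $Z_k$ has weight at least $k-p_i$. Hence the elements of $G$ have degree at most one in those variables, and Lemma \ref{lem:nakayama} gives (ii).
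\end{proof}

\begin{theorem}\label{thm:twice}
If (\ref{span}) holds, then $\fp_i\subset\Delta_{i-e+1+\sigma}$ for every $i\ge e-1+\sigma$. In particular $(\Sigma)$ is reduced at $\fP$, and $\sigma\le\nu\le2\sigma$.
\end{theorem}

\begin{proof}
For the cover $p_i=0$, $q_j=e$ we have $Z_k=X^{[e-1+k]}$, $b=0$ and $\tau=\sigma$. So the first assertion is Proposition \ref{prop:lift}(ii). It implies $\fP\subset\Delta$ and $\fp_{e-1}\subset\fp_{e-1+\sigma}\subset\Delta_{2\sigma}$.
\end{proof}

Under the rank hypothesis, \cite[Theorem 10]{DJMS} gives the first assertion for all $i\ge e-1$. Example 2 below shows that without it $\nu$ can take any value with $\sigma<\nu\le2\sigma$.

\section{Jacobi-type bounds}\label{sec:jacobi}

\begin{definition}\label{def:jacobi}
Let $\cA=(a_{ij})$ have entries in $\N_0\cup\{-\infty\}$. An \emph{$h$-matching} is a set of $h$ positions in distinct rows and columns, and its \emph{weight} is the sum of the entries there. We write $J_h(\cA)$ for the largest weight of an $h$-matching, with $J_0(\cA)=0$.

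Suppose that $\cA$ is $c\times c$ and that $J(\cA):=J_c(\cA)$ is finite. A \emph{canon} is a vector $\lambda\in\N_0^c$ such that $(a_{ij}+\lambda_i)$ has a $c$-matching all of whose entries are maximal in their columns. We write $\Lambda(\cA)$ for the minimum of $\max_i\lambda_i$ over all canons.
\end{definition}

Jacobi showed that there is a componentwise smallest canon, and his algorithm finds it in polynomial time (see \cite[Section 2]{Ollivier}). Its largest entry is $\Lambda(\cA)$.

\begin{theorem}\label{thm:main}
Let $(\Sigma)$ be reduced at $\fP$, and let $\fP$ have codimension $c$ and order $\omega$. There is a $c\times c$ submatrix $\cA$ of $\cE$, with $J(\cA)\ge\omega$, such that the numbers
\[
N_i:=i+1+J_{c-1}(\cA)-\omega,\qquad N_*:=\Lambda(\cA)+2(J(\cA)-\omega)
\]
satisfy
\begin{equation}\label{membership}
\fp_i\subset\Delta_{N_i}+\fm^2\quad\text{and}\quad\fp_i\subset\Delta_{\max\{N_i,N_*\}}\qquad\text{for all } i\ge e-1.
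\end{equation}
The same is true with $\cE_0$ in place of $\cE$. Consequently (\ref{b1}), (\ref{b2}) and (\ref{b3}) hold.
\end{theorem}

The second inclusion is also a membership bound: for every $g\in\fP$ of order at most $i$, there is $h\notin\fP$ such that $hg$ is a polynomial combination of the derivatives of $F$ of order less than $\max\{N_i,N_*\}$.

The proof needs two auxiliary results, both of a classical kind. The first reduces the problem to the case $c=n$.

\begin{lemma}\label{lem:parameters}
There is a set $U$ of $n-c$ unknowns with $\fP\cap K\{U\}=0$ and $\trdeg_{K\langle U\rangle}\KK=\omega$, where $K\langle U\rangle:=\mathrm{Frac}(K\{U\})$.
\end{lemma}

\begin{proof}
Order the classes $x_j^{(l)}\in\KK$ of the variables lexicographically by $(l,j)$. Call $x_j^{(l)}$ \emph{free} if it is transcendental over the field generated over $K$ by its predecessors. If $x_j^{(l)}$ is not free, then differentiating its minimal equation shows that $x_j^{(l+1)}$ is not free. So $x_j^{(l)}$ is free exactly when $l<o_j$, for some $o_j\in\N_0\cup\{\infty\}$. The left side of (\ref{kolchin}) is $\sum_j\min\{o_j,i+1\}$. Hence exactly $c$ of the $o_j$ are finite, and their sum is $\omega$. The free elements form a transcendence basis of $\KK$ over $K$, so we may take $U:=\{X_j:o_j=\infty\}$.
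\end{proof}

The second is the longest path construction of a cover (compare \cite[Sections 2 and 3]{Ollivier}). Let $(a_{ij})$ be an $r\times c$ matrix whose diagonal $(1,1),\dots,(c,c)$ is a $c$-matching of largest weight $J>-\infty$. Let $\cA$ consist of its first $c$ rows. On the vertices $1,\dots,c$, give the arc $i\to j$ the length $a_{ij}-a_{jj}$. No cycle has positive length, by the optimality of the diagonal. For $i\le c$ let $p_i\ge0$ be the largest length of a path starting at $i$, the trivial path included. It is attained by a path without repeated vertices. Put $p_i:=0$ for $i>c$, and $q_j:=a_{jj}-p_j$.

\begin{lemma}\label{lem:cover}
With these definitions, $\sum p_i+\sum q_j=J$, and:
\begin{enumerate}
\item[(i)] $q_j\ge J-J_{c-1}(\cA)$ for all $j$;
\item[(ii)] $a_{ij}\le p_i+q_j$ for all $i,j$;
\item[(iii)] $\max_{i,j}\{p_i,-q_j\}=\max_ip_i=\Lambda(\cA)$.
\end{enumerate}
\end{lemma}

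\begin{proof}
The identity is clear. Let $j=k_0,\dots,k_m$ be a longest path from $j$, without repeated vertices. Remove the positions $(k_h,k_h)$, $0\le h\le m$, from the diagonal, and insert the positions $(k_h,k_{h+1})$, $0\le h<m$. The result is a $(c-1)$-matching of $\cA$ that avoids column $j$ and has weight $J-a_{jj}+p_j=J-q_j$. This proves (i).

For $i>c$ we may add the position $(i,j)$ to this matching, so $J-q_j+a_{ij}\le J$. For $i\le c$ we have $p_i\ge a_{ij}-a_{jj}+p_j$ by definition. This proves (ii).

The first equality in (iii) holds because $-q_j\le p_j$. Let $\rho:=\max p_i$. By (ii), which is an equality on the diagonal, $(\rho-p_i)_{i\le c}$ is a canon, so $\Lambda(\cA)\le\rho$. Conversely, let $\lambda$ be a canon. The column maxima of $(a_{ij}+\lambda_i)_{i,j\le c}$ have sum at most $J+\sum\lambda_i$, which is the sum of its diagonal. So the diagonal entries are column maxima, that is, $a_{ij}-a_{jj}\le\lambda_j-\lambda_i$. Summing along a path gives $\rho\le\max\lambda_i$.
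\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
To prove (\ref{membership}) we use only that $\ord_{X_j}f_i\le\epsilon_{ij}\le e$, so the argument applies to both $\cE$ and $\cE_0$.

Take $U$ as in Lemma \ref{lem:parameters}, and regard $(\Sigma)$ as a system in the other $c$ unknowns over $K\langle U\rangle$. This does not change $R$, $\fm$, $\Delta_N$ or $\omega$, and it can only enlarge $\fp_i$. So we may assume that $c=n$, keeping the value of $e$.

By Lemma \ref{lem:count}, $J:=J_c(\cE)$ is finite. Renumber the equations so that the diagonal has weight $J$, and take $\cA$, $p$, $q$ as in Lemma \ref{lem:cover}. This cover has $b=\Lambda(\cA)$, and Lemma \ref{lem:count} gives
\[
0\le\tau\le\kappa:=J-\omega .
\]
Put $k_i:=i+1+J_{c-1}(\cA)-J$. By Lemma \ref{lem:cover}(i), $X^{[i]}\subset Z_k$ for all $k\ge k_i$. The same inequality gives $p_j=\epsilon_{jj}-q_j\le k_{e-1}$ for $j\le c$, so
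\begin{equation}\label{spread}
\Lambda(\cA)\le k_{e-1}\le k_i\qquad(i\ge e-1).
\end{equation}
Apply Proposition \ref{prop:lift}(i) with $k=k_i$, and Proposition \ref{prop:lift}(ii) with $k=\max\{k_i,\Lambda(\cA)+\kappa\}$. Since $N_i=k_i+\kappa$ and $N_*=\Lambda(\cA)+2\kappa$, we obtain (\ref{membership}).

Return to the original system and take $i=e-1$. Then $\sigma\le N_{e-1}$ and $\nu\le\max\{N_{e-1},N_*\}$. The first inequality gives (\ref{b1}). By (\ref{spread}), the second gives
\[
\nu\le k_{e-1}+2\kappa=e+J_{c-1}(\cA)+J(\cA)-2\omega,
\]
and hence (\ref{b2}). For (\ref{b3}), let $\cA$ be the submatrix obtained from $\cE_0$. Clearly $N_*+\omega\le M_c(\cE_0)$. Every matching of $\cE_0$ of size at most $c$ extends to a $c$-matching of no smaller weight. Therefore $N_{e-1}+\omega=e+J_{c-1}(\cA)\le2J_c(\cE_0)\le M_c(\cE_0)$ as well.
\end{proof}

When $c=r$, extending an $(r-1)$-matching by one position shows that $J_{r-1}(\cE)+\min\cE_0\le J_r(\cE_0)$. So (\ref{b1}) implies (\ref{old}). The ratio between the two bounds can be arbitrarily large.

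\medskip
\noindent\textbf{Example 1.} Consider the $r=2m$ equations $X_{2k-1}=0$, $X_{2k}=X_{2k-1}^{(e)}$, for $1\le k\le m$. Here $J_r(\cE_0)=me$ and $J_{r-1}(\cE)=e$. The bound (\ref{old}) is $(m+1)e$. The bound (\ref{b1}) is $2e$, which is the value of $\sigma$.

\section{Optimality of the bounds}\label{sec:optimal}

All systems constructed in this section have coefficients in $\C$, with the zero derivation. All matrices have largest entry $e\ge1$.

\subsection{Linear systems}

\begin{theorem}\label{thm:linear}
Let $r\le n$, and let $\cE$ be an $r\times n$ matrix over $\N_0\cup\{-\infty\}$ with $J_r(\cE)$ finite. There is a quasi-regular system with order matrix $\cE$, satisfying the rank hypothesis, for which (\ref{b1}) and (\ref{b2}) are equalities.
\end{theorem}

\begin{proof}
Let $f_i:=\sum_j\alpha_{ij}X_j^{(\epsilon_{ij})}$, where the sum is over the finite entries and the $\alpha_{ij}\in\C$ are algebraically independent over $\mathbb Q$. The ideal $\fP=[F]$ is prime. All Jacobian matrices are constant, so the rank hypothesis holds.

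Let $T(z):=(\alpha_{ij}z^{e-\epsilon_{ij}})$, with zero entries where $\epsilon_{ij}=-\infty$. No terms cancel in its minors, so the least $z$-adic valuation of an $h\times h$ minor is $he-J_h(\cE)$. In particular $T$ has rank $r$, and the system is quasi-regular. The invariant factors $z^{m_1},\dots,z^{m_r}$ of $T$ over $\C[[z]]$, with $m_1\le\dots\le m_r$, satisfy $m_1+\dots+m_h=he-J_h(\cE)$.

The matrix $\mathfrak J_k$ represents multiplication by $T$ modulo $z^k$. Hence $\mu_k=\sum_h\min\{k,m_h\}$ and
\[
\sigma=m_r=e+J_{r-1}(\cE)-J_r(\cE).
\]
By \cite[Proposition 13]{DJMS}, $\omega=er-\mu_\sigma$, and this equals $J_r(\cE)$. So (\ref{b1}) is an equality. Since $\nu\ge\sigma$, so is (\ref{b2}).
\end{proof}

\subsection{Nonlinear systems}

Lower bounds for $\nu$ will come from approximate solutions depending on a parameter $y$. We work in $\C[t][[y]]$ with the derivation $\partial=\partial/\partial t$. The \emph{total order} of a series is the least total degree in $t,y$ of its monomials.

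Let $z$ be a tuple of series divisible by $y$. The substitution $X_j^{(l)}\mapsto z_j^{(l)}|_{t=0}$ extends to a homomorphism
\[
\phi_z:\C\{X\}_{[X]}\longrightarrow\C[[y]].
\]
If $t^N$ divides every $f_i(z)$, then $\phi_z(\Delta_N)=0$.

\begin{lemma}\label{lem:form}
Let $a,a'\ge1$ be integers, $h:=a+a'$, and $\gamma>0$. There is a unique form $w\in\C[t,y]$ of degree $h$, divisible by $y$, with $w=\gamma yt^{h-1}+w^{(a)}w^{(a')}$. Its coefficient of $y^h$ is positive.
\end{lemma}

\begin{proof}
Write $w=\sum_{k=1}^hw_ky^kt^{h-k}$. The equation says that $w_1=\gamma$ and that, for $2\le k\le h$,
\[
w_k=\sum_{\substack{i+j=k\\1\le i\le a',\ 1\le j\le a}}\frac{(h-i)!}{(a'-i)!}\,\frac{(h-j)!}{(a-j)!}\,w_iw_j .
\]
Each sum is nonempty, so the $w_k$ are determined and positive.
\end{proof}

\noindent\textbf{Example 2.} Let $f=X-X^{(a)}X^{(e)}$ with $1\le a\le e$, and $\fP=[X]$. Since $df^{(l)}=dX^{(l)}$, condition (\ref{span}) holds, the system is quasi-regular at $\fP$, and $\sigma=e$. Put $h=a+e$. Lemma \ref{lem:nakayama}, applied to $Z=X^{[h-1]}$ and $f^{[h-1]}$, gives $\nu\le h$. Lemma \ref{lem:form} gives a form $w$ with $f(w)=yt^{h-1}$ and $\phi_w(X)\ne0$, so $X\notin\Delta_{h-1}$. Thus $\nu=a+e$.

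\medskip
To attain (\ref{b3}) we realize this example, with $a=e=J(\cA)$, as a consequence of a system with the prescribed orders. We arrange that one equation must be differentiated $\Lambda(\cA)$ times to obtain this consequence.

\begin{theorem}\label{thm:extremal}
Let $\cE_0\in\N_0^{r\times n}$ and $1\le c\le\min\{r,n\}$. There is a system with order matrix $\cE_0$, reduced at a prime $\fP$ of codimension $c$ and order $0$, for which $\nu=M_c(\cE_0)$. If $c=r$, the system is quasi-regular at $\fP$.
\end{theorem}

\begin{proof}
Let $\cA=(a_{kl})$ be a submatrix attaining $M_c(\cE_0)$. Write $J=J(\cA)$ and $\Lambda=\Lambda(\cA)$. Since $M_c(\cE_0)\ge2e$, the matrix $\cA$ is nonzero and $J\ge1$. Index its rows, columns and unknowns by $0,\dots,c-1$, so that the diagonal entries $a_k:=a_{kk}$ have sum $J$. Take $p,q$ as in Lemma \ref{lem:cover}. As $\cA$ is nonnegative, $q_l\ge J-J_{c-1}(\cA)\ge0$.

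After a simultaneous renumbering of rows and columns, $0,1,\dots,m$ is a path of length $\Lambda$; we take $m=0$ if $\Lambda=0$. Summing the inequalities of Lemma \ref{lem:cover}(ii) along this path gives $\Lambda\le p_0-p_m$. Hence they are all equalities:
\[
p_0=\Lambda,\qquad p_m=0,\qquad a_{k,k+1}=p_k+q_{k+1}\le a_k+a_{k+1}\quad(0\le k<m).
\]

\emph{Step 1: the operators.} We construct polynomials in $\C[\partial]$ with
\[
\begin{array}{ll}
\deg A_k=a_k\quad(1\le k<c),&\deg B_k=a_{k,k+1}\quad(0\le k<m),\\[2pt]
\deg u_k=\Lambda-p_k\quad(0\le k\le m),\qquad&\deg P_k=a_{k+1}+\dots+a_{c-1}\quad(0\le k<c).
\end{array}
\]
Start with $u_m=\partial^\Lambda$, $u_{m+1}=0$, $P_{c-1}=1$, $P_c=0$, and $B_k=0$ for $k\ge m$. We require $u_0=1$ and
\begin{align}
P_{l-1}&=A_lP_l+B_lP_{l+1}&&(1\le l<c),\label{recP}\\
u_{l-1}B_{l-1}&=u_{l+1}-u_lA_l&&(1\le l\le m).\label{recu}
\end{align}
For $l=c-1,\dots,1$ in turn, put $A_l=\alpha_l\partial^{a_l}$, with $\alpha_l\in\C$ chosen as follows. Since $\deg B_l\le a_l+a_{l+1}$ for $l<m$, the right side of (\ref{recP}) has degree $a_l+\dots+a_{c-1}$ for all but finitely many $\alpha_l$. If $l\le m$, then $\deg u_l+a_l=\Lambda+q_l\ge\deg u_{l+1}$. So for all but finitely many $\alpha_l$ the right side of (\ref{recu}) has degree
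\[
\Lambda+q_l=(\Lambda-p_{l-1})+a_{l-1,l}.
\]
Choose $\alpha_l\ne0$ outside the exceptional sets. If $l\le m$, factor the right side of (\ref{recu}) over $\C$ as $u_{l-1}B_{l-1}$, with the required degrees and with $u_{l-1}$ monic. At the end $u_0$ is monic of degree $0$, as required.

\emph{Step 2: the system.} Let $\beta$ be the leading coefficient of $P_0$. With $X_c$ read as $0$, define
\begin{align*}
g&:=X_{c-1}-\beta^{-2}\big(X_0^{(a_0)}\big)^2,\\
f_0&:=g+u_1X_0+B_0X_1,\\
f_k&:=A_kX_k+B_kX_{k+1}-X_{k-1}\qquad(1\le k<c).
\end{align*}
Since $\deg u_1\le\Lambda=p_0\le a_0$, we have $\ord_{X_l}f_k\le a_{kl}$ for all $k,l$. By (\ref{recu}),
\begin{equation}\label{combination}
\sum_{k=0}^mu_kf_k=g .
\end{equation}
Let $\fP:=[X_0,\dots,X_{c-1}]$, which has codimension $c$ and order $0$. The $\KK[\partial]$-module generated by the $df_k$ contains $dg=dX_{c-1}$, and then successively $dX_{c-2},\dots,dX_0$. So (\ref{span}) holds, and the system is reduced at $\fP$ by Theorem \ref{thm:twice}. The $c$ elements $df_k$ generate a module of rank $c$, so they are independent over $\KK[\partial]$. Thus $f_0,\dots,f_{c-1}$ is quasi-regular at $\fP$.

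\emph{Step 3: an approximate solution.} Let $N:=2J+\Lambda-1$. Let $W$ be the set of series in $y\,\C[t][[y]]$ of total order at least $2J$. For $w\in W$ define
\[
z_c:=0,\quad z_{c-1}:=w,\quad z_{k-1}:=A_kz_k+B_kz_{k+1}-\delta_{km}\,yt^N\quad(1\le k<c),
\]
where $\delta_{km}$ is the Kronecker symbol. Then $f_k(z)=\delta_{km}\,yt^N$ for $k\ge1$.

By (\ref{recP}), $z_0=P_0w-yC(t^N)$ for some $C\in\C[\partial]$ independent of $w$. The degree estimate used for $P_0$ also gives $\deg C\le J-a_0$. If $\Lambda=0$, then $C=0$. Otherwise $y\,\partial^{a_0}C(t^N)$ has total order at least $N+1-J=J+\Lambda>J$. In both cases,
\begin{equation}\label{leading}
\beta^{-1}z_0^{(a_0)}=w^{(J)}+(\text{terms of total order greater than }J).
\end{equation}
Write $u_m(t^N)=\gamma t^{2J-1}$, so that $\gamma>0$. By (\ref{leading}), the map
\[
w\longmapsto\gamma yt^{2J-1}+\beta^{-2}\big(z_0^{(a_0)}\big)^2
\]
sends $W$ to itself. It is a $y$-adic contraction because $y$ divides $z_0$. Let $w$ be its fixed point. Then $g(z)=u_m(yt^N)$, and (\ref{combination}) gives $f_0(z)=\delta_{0m}\,yt^N$. Hence $\phi_z(\Delta_N)=0$.

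By (\ref{leading}), the homogeneous part of degree $2J$ of $w$ satisfies the equation of Lemma \ref{lem:form} with $a=a'=J$. So $\phi_z(X_{c-1})\not\equiv0\pmod{y^{2J+1}}$. Thus $X_{c-1}\notin\Delta_N$, and $\nu\ge2J+\Lambda$.

\emph{Step 4: the prescribed matrix.} Adjoin the set $U$ of the other $n-c$ unknowns, and let $\fP$ still be generated by $X_0,\dots,X_{c-1}$. Use the polynomial $X_0^{2J+1}$ for each of the other $r-c$ rows. Then multiply the polynomial of each row $i$ by
\[
\eta_i:=1+\prod_jX_j^{(\epsilon_{ij})},
\]
where $(\epsilon_{ij})=\cE_0$. The order matrix is now exactly $\cE_0$. The $\eta_i$ are units of $R$, so by Leibniz's rule they affect neither the ideals $\Delta_k$ nor quasi-regularity. The system is still reduced at $\fP$, which still has codimension $c$ and order $0$.

Extend $\phi_z$ by the identity on $\C\{U\}$, and reduce modulo $y^{2J+1}$. The resulting homomorphism $R\to\C\langle U\rangle[y]/(y^{2J+1})$ also kills all derivatives of $X_0^{2J+1}$. So it kills $\Delta_N$ but not $X_{c-1}$. Hence $\nu\ge M_c(\cE_0)$, and (\ref{b3}) gives equality.
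\end{proof}

For instance, among quasi-regular systems of $n$ first-order equations in $n$ unknowns, the largest value of $\nu+\ord(\fP)$ is $n$ under the rank hypothesis and $2n$ without it.

\subsection{Absent variables}

For square quasi-regular systems with weak order matrix $\cE_0$, the maximum of $\nu+\ord(\fP)$ is $2J(\cE_0)+\Lambda(\cE_0)$, which can be computed in polynomial time. Unless $\mathrm P=\mathrm{NP}$, no such formula exists in terms of $\cE$.

\begin{proposition}\label{prop:hard}
Given a square matrix $\cE$ over $\N_0\cup\{-\infty\}$, with entries written in binary, it is NP-hard to compute the maximum of $\nu+\ord(\fP)$ over all quasi-regular systems with order matrix $\cE$.
\end{proposition}

\begin{proof}
Let $G$ be a directed graph without loops on $\{1,\dots,n\}$, $n\ge2$. Put $\epsilon_{kk}=2^k$. For $k\ne l$ put $\epsilon_{kl}=0$ if $k\to l$ is an arc, and $\epsilon_{kl}=-\infty$ otherwise. Let $J=\sum_k2^k$. By (\ref{b3}) the maximum is at most $2J$. We show that it equals $2J$ if and only if $G$ has a Hamiltonian cycle, which is an NP-complete property \cite{Karp}.

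Suppose that $G$ has such a cycle, and relabel it as $0\to n-1\to\dots\to1\to0$. Apply the construction of Theorem \ref{thm:extremal} to $\cE_0$. Here $\Lambda=m=0$, so $f_k$ involves only $X_k$ and $X_{k-1}$, with indices modulo $n$. Restrict the product in $\eta_i$ to the finite entries of $\cE$. This gives a system with order matrix $\cE$ and $\nu=2J$.

Conversely, suppose that $\nu+\omega=2J$. Use the cover $p_k=0$, $q_k=2^k$, for which $b=0$. Lemma \ref{lem:count} gives $\tau\le J-\omega$, and Proposition \ref{prop:lift} gives $\nu\le\tau+\max\{\tau,e-2\}$. As $e-2<J$, we get $\tau=J$ and $\omega=0$, so $\cN=\Omega$. The chain (\ref{chain}) thus takes at least $J$ steps to go from $0$ to the $J$-dimensional space $\Omega_0$. Hence $H_1=\cL_1\cap\Omega_0$ has dimension one. This means that $dX_k^{(2^k)}$ occurs in $df_k$ for all $k$ but one, say $k_0$.

Regard the $df_k$ as a linear system over $\KK$, and let $\cE'\le\cE$ be its order matrix. By Lemma \ref{lem:count}, $J(\cE')$ is finite. We claim that $\cE'$ has a unique optimal $n$-matching. If $\epsilon'_{k_0k_0}\ge0$, it is the diagonal. Otherwise an optimal permutation consists of fixed points and one cycle $k_0\to k_1\to\dots\to k_m\to k_0$ of $G$. Its weight is the sum of $2^k$ over the fixed points, so the weight determines the vertex set of the cycle. By optimality, $\epsilon'_{k_ik_j}=-\infty$ whenever $j>i+1$. So any cycle of finite weight through all these vertices visits them in the same order, which proves the claim.

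Now use the cover $(p',q')$ of $\cE'$ given by Lemma \ref{lem:cover}, with its own $b$, $\Omega_k$ and $\cL_k$. Modulo $\Omega_b$, the forms $df_i^{(b-p'_i)}$ have a square coefficient matrix whose $(i,j)$ entry is nonzero exactly when $\epsilon'_{ij}=p'_i+q'_j$. By the claim, its determinant has exactly one nonzero term. Hence $\cL_{b+1}\cap\Omega_b=\cL_b$, and Lemma \ref{lem:completion}(i) gives $\cL_b=\Omega_b$. Comparing dimensions, $J(\cE')=\sum p'_i+\sum q'_j=0$. So the optimal permutation is a cycle with no fixed points, and $G$ is Hamiltonian.
\end{proof}

\subsection{Nonreduced components}

For an arbitrary minimal prime, the order matrix does not bound the number of prolongations needed to find the constraints, even up to radical.

\medskip
\noindent\textbf{Example 3.} Let $f=X^h-\dot X^{h+1}$ with $h\ge2$, so that $\cE=(1)$. By Ritt's low power theorem \cite[Ch.~III]{Ritt}, $\fP=[X]$ is a minimal prime of $[f]$, because the unique term of lowest degree of $f$ is a power of $X$. Hence $\Delta$ contains a power of $X$.

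The polynomial $x=\big((t+y)/(h+1)\big)^{h+1}$ satisfies $f(x)=0$. Send $X^{(l)}$ to $x^{(l)}|_{t=0}$ for $l\le h$, and to $0$ for $l>h$. All these values are divisible by $y$, so we obtain a homomorphism $R\to\C[[y]]$. It kills $f^{[h-1]}$ but no power of $X$. Therefore $\Delta_h$ contains no power of $X$, and more than $h$ prolongations are needed.

\end{document}
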